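\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,parskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\aZ}{\mathsf{Z}}
\newcommand{\aL}{\mathsf{L}}
\newcommand{\aR}{\mathsf{R}}
\newcommand{\aB}{\mathsf{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Generating functions for juxtapositions and\\ acyclic grid classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
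Brignall and Slia\v{c}an proved that a $k\times1$ grid class has an algebraic generating function if one cell has a suitable context-free specification and the others are monotone. We show that the monotone cells can be replaced by any classes with regular specifications. If all the cells are context-free, the generating function is D-finite but need not be algebraic. We then prove that an acyclic grid class with one non-monotone cell is algebraic whenever that cell is a Catalan class, or is finitely based and of bounded tree-width. The main tool is that every set of permutations of bounded tree-width that is definable in monadic second-order logic has an algebraic generating function, and a rational one if its path-width is bounded.
\end{abstract}

\section{Introduction}

A permutation class can often be described by cutting the plots of its members with a fixed number of horizontal and vertical lines, so that each piece lies in a simpler class. One would like to know how much of the enumeration of the pieces is inherited by the whole.

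Given a matrix $M$ whose cells are permutation classes, the \emph{grid class} $\Grid(M)$ consists of the permutations that can be cut so that the pattern in each cell lies in the corresponding class. Such a division is a \emph{gridding}. The matrix is \emph{acyclic} if the bipartite graph on its rows and columns, with an edge for each nonempty cell, is a forest. If $M$ is a single row $\C_1,\dots,\C_k$, then its grid class is the \emph{juxtaposition} $\C_1\mid\cdots\mid\C_k$.

Brignall and Slia\v{c}an~\cite{BS19} considered classes with a context-free or regular bottom-to-top specification that tracks the leftmost and rightmost entries. They proved that this property survives juxtaposition with a monotone class on either side. They proposed two extensions: to several non-monotone cells, and to acyclic matrices with one non-monotone cell. We treat both.

Definitions are in Section~\ref{sec:prelim}. For now, note that every finitely based class is \emph{definable}, and that a finitely based class is \emph{row-thin} precisely when it has a regular insertion encoding~\cite{ALR}.

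\begin{theorem}\label{thm:juxt}
Let $\mathcal G=\C_1\mid\cdots\mid\C_k$, where each class $\C_i$ has a context-free bottom-to-top specification that tracks the leftmost and rightmost entries.
\begin{enumerate}[(i)]
\item If all the specifications are regular, then $\mathcal G$ has a rational generating function.
\item If all but one are regular, then $\mathcal G$ has an algebraic generating function.
\item In every case, $\mathcal G$ has a D-finite generating function.
\item If every $\C_i$ with $i\ne j$ is definable and row-thin, then $\mathcal G$ has a context-free specification that tracks both entries. It is regular if that of $\C_j$ is.
\end{enumerate}
\end{theorem}

Definable row-thin classes automatically have regular specifications (Lemma~\ref{lem:thin}). The theorem of~\cite{BS19} is the case of (iv) in which these classes are monotone. Part (iii) cannot be improved to `algebraic': we enumerate $\Av(132)\mid\Av(213)$, the class singled out at the end of~\cite{BS19}, and find that its generating function is transcendental.

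Our second result allows several rows. A \emph{Catalan class} is a class $\Av(\beta)$ with $|\beta|=3$.

\begin{theorem}\label{thm:grid}
Let $M$ be an acyclic matrix in which one cell is $\C$ and the other nonempty cells are monotone. More generally, let $M$ be any thin extension of $\C$ (Section~\ref{sec:grid}) with definable cells.
\begin{enumerate}[(i)]
\item If $\C$ is definable and has bounded tree-width, then $\Grid(M)$ has an algebraic generating function. If $\C$ also has bounded path-width, then the generating function is rational.
\item If $\C$ is a Catalan class, then $\Grid(M)$ has an algebraic generating function.
\end{enumerate}
\end{theorem}

Part (ii) needs a separate proof because $\Av(321)$ has unbounded tree-width. Brignall and Slia\v{c}an asked in~\cite[Section 5]{BS17} whether replacing one cell of a monotone geometric grid class by a Catalan class always gives an algebraic generating function. The monotone and geometric grid classes of a matrix coincide exactly when it is acyclic~\cite{AABRV}, and for these matrices the answer is therefore yes.

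The hypothesis on $\C$ has changed between the two theorems, and some change is necessary. We construct a class $\C$ with regular tracking specifications in both directions for which the acyclic grid class $\C\oplus\Av(12)$ is not even D-finite.

Theorem~\ref{thm:grid} rests on the following general result.

\begin{theorem}\label{thm:width}
Every definable set of permutations of bounded tree-width has an algebraic generating function. Every definable set of bounded path-width has a rational generating function.
\end{theorem}

Combined with a recent theorem of Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT}, this also shows that every labelled well-quasi-ordered class is algebraic, which answers a question of Brignall and Vatter~\cite{BV}.

Before~\cite{BS19}, Bevan~\cite{Bevan} had enumerated juxtapositions of monotone classes. Several known results are cases of Theorem~\ref{thm:width}. These include the algebraicity of classes with finitely many simple permutations~\cite{AA}, and the rationality of finitely based row-thin classes~\cite{ALR} and of geometric grid classes~\cite{AABRV}. The closest is due to Braunfeld~\cite{Braunfeld}, who used monadic second-order logic to select one word for each member of a geometric grid class; we follow the same plan with trees. Jel\'inek and Opler~\cite{JO} studied model checking for this logic on permutations, and Jel\'inek, Opler and Pek\'arek~\cite{JOP} determined which grid classes have bounded width. A splitting rule that a formula can check also underlies a recent algorithm of Zou et al.~\cite{Zou} for counting labelled graphs of bounded tree-width.

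After the definitions in Section~\ref{sec:prelim}, we prove Theorems~\ref{thm:width}, \ref{thm:juxt} and~\ref{thm:grid} in Sections~\ref{sec:terms}, \ref{sec:juxt} and~\ref{sec:grid}, respectively. Section~\ref{sec:applicable} describes classes to which they apply, Section~\ref{sec:examples} gives the two examples mentioned above, and Section~\ref{sec:conclusion} records what remains open.

\section{Specifications, logic and width}\label{sec:prelim}

We regard a permutation as a finite set of entries with two linear orders, by position and by value. A set of entries is identified with its pattern when convenient. Compass directions refer to the plot.

\paragraph{Specifications}
The \emph{profile} of a permutation of length at least two is the word obtained by reading its entries from bottom to top, writing $\aL$ for the leftmost, $\aR$ for the rightmost and $\aZ$ for each of the others. The singleton has profile $\aB$. These are the four atoms of~\cite{BS19}. For a set $\C$ of permutations, let $P_\C$ be the sum of the profiles of its nonempty members, a series in noncommuting variables.

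Let $\KK$ be $\mathbb N$ or $\mathbb Z$. A series is \emph{$\KK$-rational} if it is built from polynomials over $\KK$ by sums, products and the operation $Q^*=\sum_{n\ge0}Q^n$, applied to series without constant term. Equivalently, there are vectors $\alpha,\beta$ and square matrices $\mu(a)$ over $\KK$ such that each word $a_1\cdots a_n$ has coefficient $\alpha\mu(a_1)\cdots\mu(a_n)\beta$. A series is \emph{$\KK$-algebraic} if it is a component of the solution of a proper polynomial system over $\KK$. When the variables are made to commute, these series become rational and algebraic functions, respectively. See~\cite{SS} for these facts.

A bottom-to-top specification that tracks the leftmost and rightmost entries is a system of equations for $P_\C$. Thus $\C$ has a \emph{regular} specification of this kind when $P_\C$ is $\mathbb N$-rational, and a \emph{context-free} one when $P_\C$ is $\mathbb N$-algebraic.

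\paragraph{Logic}
Formulas of monadic second-order logic (MSO) may use the two orders, and may quantify over entries and over sets of entries. A set of permutations is \emph{definable} if it is the set of models of an MSO sentence. Finitely based classes are definable. If $\C$ is definable, then `the set $X$ forms a pattern in $\C$' is expressible by restricting quantifiers to $X$. Hence a grid class with definable cells is definable.

We use the theorem of Doner and of Thatcher and Wright, see~\cite{CE}: an MSO-definable set of finite binary trees, labelled from a finite alphabet, is recognised by a deterministic bottom-up finite automaton. Likewise, an MSO-definable set of words is a regular language.

\paragraph{Width}
The \emph{incidence graph} $G_\pi$ is the union of two paths on the entries of $\pi$, one in order of position and one in order of value. Parallel edges are kept. The tree-width and path-width of $\pi$ are those of $G_\pi$.

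For $A\subseteq\pi$, let $h(A)$ and $v(A)$ count the edges of the first and second path with exactly one end in $A$, and put $d(A)=h(A)+v(A)$. These functions are invariant under complementation, and subadditive under union, intersection and symmetric difference. They do not increase on passing to a subpermutation. Using subscripts for the ambient permutation, we also have
\begin{equation}\label{eq:inside}
d_\pi(A)\le d_P(A)+d_\pi(P)\qquad\text{for }A\subseteq P\subseteq\pi.
\end{equation}

A \emph{decomposition} of $\pi$ is a rooted tree whose leaves are the entries, and in which each internal node has a first and a second child. We identify a node with the set of leaves below it. The \emph{width} of $\pi$ is the least $k$ such that some decomposition has $d\le k$ at every node. The \emph{linear width} is the least $k$ such that some ordering of the entries has $d\le k$ on every initial segment. Neither increases on passing to a subpermutation.

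These parameters are the carving width and cutwidth of $G_\pi$. As $G_\pi$ has maximum degree at most four, they are bounded exactly when the tree-width and path-width, respectively, are bounded; see~\cite{TSB}.

A set of permutations is \emph{row-thin} if there is a constant $s$ such that $h(A)\le s$ whenever $A$ is an initial segment by value of one of its members. It is \emph{column-thin} if its set of inverses is row-thin. Monotone classes and the layered permutations are both row-thin and column-thin.

\begin{observation}\label{obs:balance}
If the leaves of a decomposition have nonnegative weights with total $m>0$, none exceeding $2m/3$, then some node has weight greater than $m/3$ and at most $2m/3$.
\end{observation}

Indeed, descend from the root to a heavier child until the weight is at most $2m/3$.

\section{Terms and the proof of Theorem~\ref{thm:width}}\label{sec:terms}

We encode decompositions as trees over a finite alphabet, and then choose one decomposition of each permutation by a rule that a formula can check.

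\subsection{Terms}

Fix $w$, and let $T$ be a decomposition of $\pi$ with $d\le w$ at every node. A \emph{horizontal run} of a node is a maximal subset of it that is consecutive in position. \emph{Vertical runs} are defined using values. A node has at most $w+1$ runs of each kind.

Label each leaf with its atom. At a node $X$ with children $X_1,X_2$, list the horizontal runs of the children from left to right. Write $i$ for a run of $X_i$, and put a bar between runs that lie in different runs of $X$. Label $X$ with this word and with the corresponding word for vertical runs. The resulting labelled tree is the \emph{term} of $(\pi,T)$.

\begin{lemma}\label{lem:terms}
The term determines $(\pi,T)$. Given a property of $(\pi,T)$ that is expressible in MSO using the two orders and the tree, the terms of the pairs with that property form an MSO-definable set of trees.
\end{lemma}

\begin{proof}
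The horizontal words satisfy the following local conditions. The bars cut each word into at most $w+1$ nonempty segments, and the root has one segment. The digits alternate within a segment. The digit $i$ occurs as often as the $i$th child has segments, a leaf being counted as having one.

Conversely, take words satisfying these conditions. Working upwards, we associate a list of leaves with each segment by concatenating the lists of the children as the segment prescribes. At the root we obtain a linear order. Working downwards, alternation shows that the lists at each node are exactly its runs in this order. The same applies to the vertical words.

The index of the run of $X$ that contains a leaf $x$ is computed by a finite automaton along the path from $x$ up to $X$, so it is MSO-definable. Two leaves are compared by reading the label of their lowest common ancestor, together with their indices in its children. Hence both orders are MSO-definable in the term. We can now express the local conditions, the bound $d\le w$, the correctness of the atoms and the given property.
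\end{proof}

An ordering of the entries corresponds to a decomposition in which every second child is a leaf. Its term can be read as a word with one letter for each entry, in the given order, and each letter records the atom of its entry.

\begin{lemma}\label{lem:thin}
If a set $\D$ is definable and row-thin, then $P_\D$ is $\mathbb N$-rational.
\end{lemma}

\begin{proof}
Order each member of $\D$ from bottom to top. Then $d$ is bounded on initial segments, and by Lemma~\ref{lem:terms} the resulting words form a regular language in bijection with the nonempty members of $\D$. Replacing each letter by its atom turns the characteristic series of this language into $P_\D$.
\end{proof}

\subsection{Choosing a decomposition}

The next lemma is a version of the splitting step in Robertson and Seymour's approximation algorithm~\cite{RS}. It shows that a decomposition can be built from the top down without looking ahead.

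\begin{lemma}\label{lem:split}
Let $\pi$ have width at most $k$, and put $w=3k+9$. Every $X\subseteq\pi$ with $|X|\ge2$ and $d(X)\le w$ can be partitioned into two nonempty sets, each with $d\le w$.
\end{lemma}

\begin{proof}
If $d(X)\le5$, split off any entry. Otherwise, weight each entry of $X$ by the number of edges joining it to $\pi\setminus X$, and give all other entries weight zero. No weight exceeds $4\le 2d(X)/3$. By Observation~\ref{obs:balance}, an optimal decomposition of $\pi$ has a node $Y$ such that $X\cap Y$ and $X\setminus Y$ both have positive weight at most $2w/3$. At most $k$ edges join these two sets, so each has $d\le 2w/3+k\le w$.
\end{proof}

For orderings we adapt the pebbling algorithm of Cattell, Dinneen and Fellows~\cite{CDF}.

\begin{lemma}\label{lem:order}
For each $k$ there are a constant $w$ and an MSO sentence, in the two orders and a third, with the following property. Every nonempty $\pi$ of linear width at most $k$ has exactly one ordering that satisfies the sentence, and this ordering has $d\le w$ on all initial segments.
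\end{lemma}

\begin{proof}
The path-width of $G_\pi$ is at most $k$. Path-width is monotone under minors and unbounded on complete binary trees. So for some $H=H(k)$, the complete binary tree of height $H$ is not a minor of $G_\pi$.

We maintain a set $A$ of visited entries and a rooted tree $Q$ on a subset of $A$. The vertices of $Q$ are called \emph{tokens}, and each has at most two children. Initially $A$ and $Q$ consist of the leftmost entry. While $Q$ is nonempty, consider the tokens with fewer than two children, and let $x$ be the leftmost of those of least depth.
\begin{itemize}
\item If $x$ has a neighbour in $G_\pi$ outside $A$, add the leftmost such neighbour to $A$ and make it a child of $x$.
\item Otherwise delete $x$ from $Q$. Its child, if it has one, takes its place.
\end{itemize}
Every entry of $A$ with a neighbour outside $A$ is a token. Since $G_\pi$ is connected, the process ends with $A=\pi$. We order the entries by the time at which they are added.

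At all times $Q$ is a minor of $G_\pi[A]$, with each token in its own branch set. Indeed, a new token is given a singleton branch set, and the branch set of a deleted token is merged into that of its child or discarded. When a token of depth $r$ receives a child, all tokens of smaller depth have two children, so $r<H$. Deletion does not increase depths. There are therefore fewer than $m=2^{H+1}$ tokens at any time, and $d(A)\le4m$.

To express the rule, give each entry one of $m$ names, so that tokens present at the same time have different names. Label each entry with its name and with the tree $Q$, written in names, as it stands just after that entry is added. The token with a given name is then the most recently added entry with that name. Since at most $m$ deletions occur between two additions, the consistency of a labelling with the rule is a first-order condition. By induction along the ordering, a consistent labelling exists exactly for the ordering produced above. The sentence asserts that one exists.
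\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $\mathcal S$ be definable and of width at most $k$, and put $w=3k+9$. Compare sets of entries lexicographically: $A$ precedes $A'$ if the leftmost entry of their symmetric difference lies in $A$. Call a decomposition \emph{canonical} if, at each internal node $X$, the first child is the earliest nonempty proper subset $A$ of $X$ with $d(A)\le w$ and $d(X\setminus A)\le w$.

By Lemma~\ref{lem:split}, each nonempty member of $\mathcal S$ has exactly one canonical decomposition. The lexicographic order and the condition $d\le w$ are first-order, so being canonical is expressible in MSO. By Lemma~\ref{lem:terms}, a deterministic bottom-up automaton recognises the terms of these decompositions.

Let $F_q(z)$ count, by number of leaves, the labelled trees that reach the state $q$. Then
\[
F_q=n_qz+\sum_{(a,p,p')\to q}F_pF_{p'},
\]
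where $n_q$ is the number of leaf labels that give $q$, and the sum is over the transitions into $q$. This is a proper polynomial system, so each $F_q$ is algebraic. The sum over accepting states counts the nonempty members of $\mathcal S$.

If the linear width is bounded, use the orderings of Lemma~\ref{lem:order} instead. Their terms form a regular language of words, so the generating function is rational.
\end{proof}

\section{Operators and the proof of Theorem~\ref{thm:juxt}}\label{sec:juxt}

We may assume that every cell contains the singleton. Let $\D^+$ be the set of permutations outside $\D$ whose first entry can be deleted to leave a nonempty member of $\D$. Write $\sh$ for the shuffle product, and let $P'_\D$ be obtained from $P_\D$ by replacing $\aL$ with $\aZ$ and $\aB$ with $\aR$. Then $\aL\sh P'_\D$ records all ways of adding a first entry to a nonempty member of $\D$. The results that stay in $\D$ are its members of length at least two, so
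\begin{equation}\label{eq:plus}
P_{\D^+}=\aL\sh P'_\D-P_\D+\aB.
\end{equation}

Define a bilinear product on profiles by
\[
(u\,\aR\,u')\bowtie(v\,\aL\,v')=(u\sh v)\,\aZ\,(u'\sh v'),\qquad
\aB\bowtie(v\,\aL\,v')=v\,\aL\,v'.
\]

\begin{lemma}\label{lem:formula}
For all classes $\C$ and $\D$, we have $P_{\C\mid\D}=P_\D+P_\C\bowtie P_{\D^+}$.
\end{lemma}

\begin{proof}
As in~\cite{BS19}, we grid greedily. Write $\pi\in(\C\mid\D)\setminus\D$ as $\sigma\tau$, where $\tau$ is the longest suffix in $\D$. Then $\sigma$ is a nonempty member of $\C$, and $x\tau\in\D^+$, where $x$ is the last entry of $\sigma$. Conversely, since $\D$ is closed downwards, any factorisation with these two properties is the greedy one of a member of $(\C\mid\D)\setminus\D$.

Thus $\pi$ corresponds to a choice of $\sigma$, a choice of $x\tau$, an interleaving of their entries below $x$, and an interleaving of their entries above $x$. The entry $x$ is never rightmost in $\pi$, and it is leftmost just when $|\sigma|=1$.
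\end{proof}

In place of the six operators of~\cite{BS19}, we substitute matrices for the atoms. The following closure property is standard~\cite{SS}.

\begin{lemma}\label{lem:subst}
Let $\theta$ send each atom to an $r\times r$ matrix of $\KK$-rational series without constant term, and extend it to series multiplicatively and linearly. If $P$ is $\KK$-rational or $\KK$-algebraic, then so is every entry of $\theta(P)$.
\end{lemma}

To see this, apply $\theta$ to an expression or system for $P$ and read the result entry by entry. The star of a matrix of rational series without constant term has rational entries.

\begin{proposition}\label{prop:bowtie}
Suppose that $P_{\D^+}$ is $\KK$-rational. If $P_\C$ is $\KK$-rational or $\KK$-algebraic, then so is $P_\C\bowtie P_{\D^+}$.
\end{proposition}

\begin{proof}
Let $(\alpha,\mu,\beta)$ represent $P_{\D^+}$, and put $N=(\mu(\aZ)\aZ+\mu(\aR)\aR)^*$. This matrix accounts for any sequence of entries from the right-hand cell lying in one gap. Define
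\[
\theta(\aZ)=N\aZ,\quad \theta(\aL)=N\aL,\quad \theta(\aR)=N\mu(\aL)\aZ,\quad \theta(\aB)=N\mu(\aL)\aL.
\]
Expanding gives $P_\C\bowtie P_{\D^+}=\alpha\,\theta(P_\C)\,N\beta$, and Lemma~\ref{lem:subst} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:juxt}]
For (i), (ii) and (iv), start with the exceptional cell, if there is one, and attach the other cells one at a time. Reversal exchanges $\aL$ and $\aR$, so it suffices to attach a cell $\D$ on the right.

In (i) and (ii), $P_\D$ is rational. Shuffles and renamings preserve rationality, so $P_{\D^+}$ is $\mathbb Z$-rational by~\eqref{eq:plus}. Apply Lemma~\ref{lem:formula} and Proposition~\ref{prop:bowtie} with $\KK=\mathbb Z$. In (iv), both $\D$ and $\D^+$ are definable and row-thin, so Lemma~\ref{lem:thin} allows us to take $\KK=\mathbb N$.

For (iii), consider series in $\aZ$ and finitely many other letters, called \emph{marks}, each occurring at most once in a word. For a sequence $m_1,\dots,m_r$ of marks, let $c(a_0,\dots,a_r)$ be the coefficient of $\aZ^{a_0}m_1\aZ^{a_1}\cdots m_r\aZ^{a_r}$. Call the series D-finite if each of the commutative series
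\[
\sum c(a_0,\dots,a_r)\,t_0^{a_0}\cdots t_r^{a_r}
\]
is D-finite. Lipshitz~\cite{Lip} proved that D-finite series include the algebraic ones, and are closed under sums, products, Hadamard products and substitution of linear forms. In particular, it is equivalent to use the exponential series, with coefficients $c(a_0,\dots,a_r)/(a_0!\cdots a_r!)$.

Each $P_{\C_i}$ is D-finite. To see this, use the automaton with states $0,\dots,r$ that outputs $t_\ell$ on reading $\aZ$ in state $\ell$, and outputs a new letter when $m_\ell$ takes it from state $\ell-1$ to $\ell$. Lemma~\ref{lem:subst}, applied to its matrices, shows that the displayed series is algebraic.

Besides sums and renaming of marks, \eqref{eq:plus} and Lemma~\ref{lem:formula} use two operations. The first turns a mark into $\aZ$. In the ordinary series, this identifies the two adjacent variables and multiplies by their common value. The second shuffles two words whose marks are distinct, except possibly for one common mark at which they are aligned. Fix the order of the marks in the result. Its exponential series is the product of the two exponential series, with each variable replaced by the sum of the variables for the gaps that it spans.

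Both operations preserve D-finiteness. Hence $P_{\mathcal G}$ is D-finite, and turning all its marks into $\aZ$ gives (iii).
\end{proof}

On the words of $P_\C$, the map $\theta$ is compatible with the identifications $\aL=\aZ$ and $\aB=\aR$. So if cells are attached only on the right, it is enough that $\C$ tracks its rightmost entry, and the result then does too. The same holds on the left. This recovers the one-sided statements of~\cite{BS19} as well.

\section{Cores and the proof of Theorem~\ref{thm:grid}}\label{sec:grid}

A matrix is a \emph{thin extension} of one of its cells, the \emph{root}, if its nonempty cells can be listed, starting with the root, so that each later cell satisfies one of the following:
\begin{itemize}
\item it is row-thin, and no earlier cell lies in its column;
\item it is column-thin, and no earlier cell lies in its row.
\end{itemize}
An acyclic matrix whose other cells are both row-thin and column-thin is a thin extension of any chosen root: list the edges of each tree outwards from a first edge.

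\subsection{Adding thin cells}

The next lemma is a form of the positive half of the dichotomy in~\cite{JOP}.

\begin{lemma}\label{lem:extend}
Let $\pi$ be the disjoint union of $P$ and $Q$, where $Q$ occupies consecutive positions and is row-thin with constant $s$. Then the width of $\pi$ is bounded in terms of $s$ and the width of $P$. The same holds for linear width, and with rows and columns exchanged.
\end{lemma}

\begin{proof}
If $P$ is empty, order $\pi$ by value. Otherwise, let $A\subseteq\pi$. Up to complementation in $Q$, the set $A\cap Q$ is the symmetric difference of at most $v_\pi(A)$ initial segments of $Q$ by value. Therefore
\[
h_\pi(A)\le h_P(A\cap P)+s\,v_\pi(A)+2.
\]
Partition $\pi$ into sets $I_p$ of consecutive values, one for each $p\in P$, with $I_p\cap P=\{p\}$. For $X\subseteq P$, the set $X'=\bigcup_{p\in X}I_p$ has $v_\pi(X')=v_P(X)$, so $d_\pi(X')\le(s+1)d_P(X)+2$. A set of consecutive values within some $I_p$ has $d_\pi\le2s+6$. Now take a decomposition or ordering of $P$, and replace each $p$ by $I_p$, ordered by value.
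\end{proof}

Adding the cells in the listed order gives the following.

\begin{corollary}\label{cor:extend}
Let $M$ be a thin extension, and divide $\pi$ so that every cell other than the root lies in its class. Then the width of $\pi$ is bounded in terms of $M$ and the width of the pattern in the root cell. The same holds for linear width.
\end{corollary}

We call such a division a \emph{pregridding}. Part (i) of Theorem~\ref{thm:grid} follows from Corollary~\ref{cor:extend} and Theorem~\ref{thm:width}.

The Catalan classes other than $\Av(321)$ and $\Av(123)$ consist of separable permutations. These have width at most four, since they have decompositions in which every node is an interval. By symmetry, only $\C=\Av(321)$ remains.

\subsection{Rearranging the core}

Our plan is to rearrange a part of each permutation that lies in the root cell of every gridding, and so obtain a bijection with a definable set of bounded width.

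Let $\N$ be the grid class obtained from $M$ by emptying the root. It is definable and has bounded width. The \emph{left strip} of a permutation $\pi$ is its shortest initial segment by position that is not in $\N$, or all of $\pi$ if there is none. The right, bottom and top strips are defined similarly. Each strip is a member of $\N$ with at most one entry added at an end, so strips have bounded width. The \emph{core} $K$ is the set of entries in no strip. To \emph{rearrange} $K$ is to replace it by another pattern on the same sets of positions and values.

\begin{lemma}\label{lem:core}
The core lies in the root cell of every pregridding. Rearranging it changes neither the strips nor the set of pregriddings.
\end{lemma}

\begin{proof}
Suppose that $K$ is nonempty. Then no strip lies in $\N$, so in any pregridding each strip contains an entry of the root cell. That cell thus has entries to the left of, to the right of, above and below all of $K$, and so it contains $K$.

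The definition of the strips involves only their own entries, so a rearrangement preserves them. In a pregridding of either permutation the change takes place within the root cell, so the same gridlines give a pregridding of the other.
\end{proof}

There is a bijection from $\Av(321)$ to $\Av(312)$ that preserves the length and the positions and values of the left-to-right maxima~\cite{Simion}. If the core of $\pi$ avoids $321$, let $\pi^*$ be obtained by applying this bijection to the core. By Lemma~\ref{lem:core}, the map $\pi\mapsto\pi^*$ is a length-preserving bijection onto the permutations whose cores avoid $312$. Its domain includes $\Grid(M)$.

\begin{lemma}\label{lem:stardef}
The set $\{\pi^*:\pi\in\Grid(M)\}$ is definable.
\end{lemma}

\begin{proof}
Let the core $K$ of $\pi$ avoid $321$, and let $L$ consist of its entries that are not left-to-right maxima of $K$. Then $L$ is increasing, and each of its entries has an entry of $K\setminus L$ to its northwest. Let $\rho$ be the root cell of a pregridding. We claim that $\rho$ avoids $321$ if and only if
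\begin{enumerate}[(a)]
\item $\rho\setminus L$ avoids $321$;
\item no entry of $\rho\setminus L$ has an entry of $L$ to its northwest; and
\item no entry of $\rho\setminus L$ has both an entry of $\rho\setminus L$ to its northwest and an entry of $L$ to its southeast.
\end{enumerate}
A failure of any of these conditions gives a copy of $321$. Conversely, a copy of $321$ uses at most one entry of $L$. If it uses none, then (a) fails. If that entry comes first or second, then (b) fails, and if it comes last, then (c) fails.

Passing to $\pi^*$ fixes the entries outside $L$, and the sets of positions and values used by $L$. We check that, for $b\notin L$, it also preserves whether $L$ has an entry to the northwest of $b$, and whether it has one to the southeast.

If $b\notin K$, then $b$ lies to one side of all of $K$, so each answer depends only on the positions or only on the values of $L$. If $b\in K\setminus L$, then no entry of $L$ lies to its northwest. One lies to its southeast exactly when, within $K$, the value of $b$ exceeds its position.

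Thus (a)--(c) hold in $\pi$ if and only if they hold in $\pi^*$. The set in the lemma consists of the permutations whose cores avoid $312$ and which have a pregridding satisfying (a)--(c). This is an MSO condition.
\end{proof}

\subsection{The width after rearrangement}

\begin{lemma}\label{lem:starwidth}
Let $\sigma$ avoid $321$. Suppose that we are given four strips of $\sigma$, namely an initial and a final segment in each order, each of width at most $k$. Let $K$ be the set of entries in no strip. If $K$ is rearranged into a pattern of width at most four, then the resulting permutation has width bounded in terms of $k$.
\end{lemma}

\begin{proof}
We use the staircase decomposition of~\cite{AABRSW}. Remove from $\sigma$ its longest increasing initial segment by position, then the longest increasing initial segment by value of what is left, and continue alternately. This gives nonempty increasing sets $S_1,\dots,S_t$ with two properties.
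\begin{enumerate}[(1)]
\item $S_r$ lies to the left of all later sets if $r$ is odd, and below them if $r$ is even.
\item $S_r$ lies to the southwest of $S_{r'}$ whenever $r'\ge r+2$.
\end{enumerate}
To see (2) for odd $r$, note that the remaining entries below the top of $S_r$ are increasing, so they all belong to $S_{r+1}$. The even case is symmetric.

Call an entry \emph{low} if it is in the left or bottom strip, and \emph{high} if it is in the right or top strip. Let $S_i$ be the first set with an entry that is not low, and $S_j$ the last with an entry that is not high. Take $i=t+1$ or $j=0$ if there is no such set. Then $K\subseteq S_i\cup\dots\cup S_j$, and (2) gives $S_r\subseteq K$ for $i+2\le r\le j-2$. The sets $S_r$ with $r\le i-3$ lie to the southwest of a low entry of $S_{i-1}$, so they all lie in one strip. The same is true of those with $r\ge j+3$.

\emph{Cutting off the ends.} Group the sets in fours to form blocks $B_1,B_2,\dots$, the last possibly shorter. By (1) and (2), each block has consecutive values, so it is connected in $G_\sigma$. By (2), no edge joins $S_r$ to $S_{r'}$ for $r'\ge r+4$. Hence every edge stays within a block or joins consecutive blocks.

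Let $W$ be the union of the blocks contained in $S_1\cup\dots\cup S_{i-3}$. It has width at most $k$. If $W$ has fewer than $3k+3$ blocks, put $Y=\emptyset$. Otherwise mark one entry in each of its last $3k+3$ blocks. Observation~\ref{obs:balance} gives $X\subseteq W$ with $d_W(X)\le k$ that contains at least $k+1$ marked entries and omits at least $k+1$.

At most $k$ blocks meet both $X$ and $W\setminus X$. So, after complementing $X$ in $W$ if necessary, there are marked blocks $B_a\subseteq X$ and $B_b\subseteq W\setminus X$ with $a<b$. Put
\[
Y=B_1\cup\dots\cup B_a\cup\bigl(X\cap(B_a\cup\dots\cup B_b)\bigr).
\]
An edge of $G_\sigma$ leaving $Y$ has both ends in $B_a\cup\dots\cup B_b$, so it is an edge of $G_W$ leaving $X$.

In either case, $Y$ lies in a strip, has $d_\sigma(Y)\le k$, and contains all but $O(k)$ of the sets before $S_i$. The same argument gives a set $Y'$ at the other end. Replace $Y'$ by $Y'\setminus Y$, and put $R=\sigma\setminus(Y\cup Y')$. Each of $Y$, $Y'$ and $R$ has $d_\sigma\le3k$. Moreover $K\subseteq R$, and only $O(k)$ of the sets $S_r$ meet $R\setminus K$.

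\emph{Peeling the middle.} We reduce $R$ to $K$ in $O(k)$ steps, each removing an increasing set that lies to one side of everything remaining. By (1) and (2), the remaining parts of the first and the last surviving $S_r$ each lie to one side of the other remaining entries. As long as one of them is disjoint from $K$, remove it. If $K$ is empty, this removes everything.

Otherwise we reach a stage where both meet $K$. Suppose that the first lies to the left of the rest; the case where it lies below is symmetric. It contains all the remaining entries to the left of $K$, so these are increasing, and we remove them. The remaining entries below $K$ now lie to the southeast of the leftmost entry of $K$. They too are increasing, and we remove them. Two similar steps at the other end leave exactly $K$.

Now rearrange $K$. Reversing the removals and applying Lemma~\ref{lem:extend} shows that the rearranged $R$ has bounded width. The patterns of $Y$ and $Y'$ are unchanged. So are the values of $d$ on all three parts, since these depend only on their sets of positions and values. By~\eqref{eq:inside}, joining decompositions of the three parts gives a decomposition of bounded width.
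\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Only the case $\C=\Av(321)$ remains. Given $\pi\in\Grid(M)$, let $\sigma$ be the root cell of a gridding. Apply Lemma~\ref{lem:starwidth} to $\sigma$, using its intersections with the strips of $\pi$. The rearranged core avoids $312$, so it has width at most four. Hence the root cell of $\pi^*$ has bounded width, and by Corollary~\ref{cor:extend} so does $\pi^*$.

By Lemma~\ref{lem:stardef} and Theorem~\ref{thm:width}, the set $\{\pi^*:\pi\in\Grid(M)\}$ has an algebraic generating function. It is equinumerous with $\Grid(M)$.
\end{proof}

\section{Applicable classes}\label{sec:applicable}

\paragraph{Classes with finitely many simple permutations}
Suppose that the simple permutations of a class, including $12$ and $21$, have width at most $k$. Build each member by repeated inflation, using an optimal decomposition of the simple permutation at each step. An interval has $d\le4$, so~\eqref{eq:inside} shows that the class has width at most $k+4$.

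In particular, a class with finitely many simple permutations has bounded width. It is also finitely based~\cite{AA}, so it may be the root in Theorem~\ref{thm:grid}. By~\cite[Section 4]{BS19}, it also has the context-free specification required in Theorem~\ref{thm:juxt}.

\paragraph{Bounded clique-width}
The \emph{inversion graph} of a permutation joins two entries when they form a copy of $21$. The next result is related to work of Courcelle~\cite{Cour} on comparability graphs; we give a direct proof.

\begin{proposition}\label{prop:cw}
If the inversion graphs of a class have bounded clique-width, then the class has bounded width.
\end{proposition}

\begin{proof}
By the remarks above, it suffices to consider a simple permutation $\pi$ in the class. Given a set $A$, call two entries on the same side of $A$ \emph{twins} if they are inverted with the same entries on the other side. Bounded clique-width gives a constant $q$ and a decomposition in which, for every node $A$, each side has at most $q$ twin classes. We bound $h(A)$; the argument for $v(A)$ is symmetric.

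Suppose that $h(A)$ is large. After complementing $A$ if necessary, there are entries $a_1,b_1,\dots,a_m,b_m$ in order of position, with $m=q+4$, such that $a_s$ immediately precedes $b_s$, the $a_s$ are twins in $A$, and the $b_s$ are twins outside $A$. Either all pairs $a_s,b_t$ are inverted or none are. Reflecting $\pi$ top to bottom if necessary, assume that none are, so that this sequence is increasing.

Call an entry \emph{local} if it is not inverted with any member of the sequence on the other side of $A$. A non-local entry is inverted with all the $a_s$ or with all the $b_s$. It therefore lies outside the range from $b_1$ to $a_m$, both in position and in value.

Call $s$ \emph{crossed} if there are inverted local entries $c_s,c'_s$, with $c_s$ to the left of $b_s$ and $c'_s$ to the right of $a_s$. If $c_s\notin A$, then $c_s$ is below $a_s$. This makes $c'_s$ inverted with both $a_s$ and $b_s$, which is impossible. So $c_s\in A$, and $c_s$ is below $b_s$. It follows that $c'_s$ is inverted with $b_s$, so $c'_s\notin A$ and $c'_s$ is above $a_s$.

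If $s<t$ are both crossed, then $c_s$ is inverted with $c'_s$ but not with $c'_t$, so $c'_s$ and $c'_t$ are not twins. Hence at most $q$ indices are crossed, and we can choose uncrossed $s,t$ with $1<s<t<m$.

The entries positioned from $b_s$ to $a_t$ are local and have values between $a_s$ and $b_t$. No other entry, local or not, separates two of them by value. They form a proper interval with at least two entries, contrary to simplicity.
\end{proof}

\paragraph{Labelled well-quasi-order}
A class is \emph{labelled well-quasi-ordered} if it is well-quasi-ordered whenever its entries are labelled from a well-quasi-order. Such a class is finitely based~\cite{BV22}. Its inversion graphs form a hereditary class that is well-quasi-ordered when the vertices are given two incomparable labels. A recent preprint~\cite{DMT} proves that every such graph class has bounded clique-width. Proposition~\ref{prop:cw} and Theorem~\ref{thm:width} now give the following, which is the only place where we use~\cite{DMT}.

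\begin{corollary}
Every labelled well-quasi-ordered permutation class has an algebraic generating function, and may be the root in Theorem~\ref{thm:grid}.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{$\Av(132)\mid\Av(213)$}

Let $c_n$ be the $n$th Catalan number, and put
\[
b_n=\sum_{a=0}^n\binom na c_ac_{n-a},\qquad B(z)=\sum_{n\ge0}b_nz^n.
\]

\begin{proposition}
The generating function of $\Av(132)\mid\Av(213)$ is $B-zB^2$. It is D-finite and not algebraic.
\end{proposition}

\begin{proof}
The valid positions of the gridline in a member of a juxtaposition form an interval. So we count griddings, and subtract the number of pairs of consecutive griddings. Griddings are counted by $B$.

A consecutive pair consists of a $132$-avoider and a $213$-avoider that share one entry $x$, last in the former and first in the latter. In each of the two, the entries above $x$ precede those below it, and these two groups are otherwise arbitrary members of the class. The entries below $x$ can thus be chosen and interleaved in ways counted by $B$, and independently so can those above. Hence consecutive pairs are counted by $zB^2$.

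D-finiteness follows from Theorem~\ref{thm:juxt}(iii). Since $c_n=\Theta(4^n(n+1)^{-3/2})$, concentration of the binomial distribution gives $b_n=\Theta(8^nn^{-3})$. Thus $B''(x)=\Theta\bigl(\log\frac1{1-8x}\bigr)$ as $x$ increases to $1/8$. An algebraic function has a Puiseux expansion there, so $B$ is not algebraic. If $B-zB^2$ were algebraic, then $B$ would be too.
\end{proof}

The counting sequence begins $1,1,2,6,24,116,628$.

\subsection{Tracking is not enough for acyclic grids}

The class $\C\oplus\Av(12)$ is the grid class of a $2\times2$ matrix with two nonempty cells. We use the familiar device of choosing members of an infinite antichain.

\begin{proposition}\label{prop:counter}
There is a class $\C$ of bounded path-width such that both $\C$ and its inverse have regular bottom-to-top specifications tracking the leftmost and rightmost entries, but $\C\oplus\Av(12)$ does not have a D-finite generating function.
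\end{proposition}

\begin{proof}
Let $\mathcal U$ be the class in which each entry lies in at most three inversions. It is definable. It is also row-thin and column-thin, because the position and value of an entry differ by at most three.

A \emph{double fork} is a tree obtained by attaching two leaves to each end of a path with at least two vertices. No double fork is a proper induced subgraph of another. Let $\mathcal A$ be the definable set of permutations whose inversion graphs are double forks. It has members of every length at least six, obtained from increasing oscillations by inflating both ends by $12$.

The permutations $\gamma\oplus4321$ and $\gamma\oplus4231$, for $\gamma\in\mathcal A$, form an antichain in $\mathcal U$. Indeed, the inversion graph of the last summand is connected and contains a triangle, so this summand can embed only in the last summand of another member. Let $\mathcal U_0$ consist of the members of $\mathcal U$ that avoid this antichain. For $S\subseteq\mathbb N$, define the class
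\[
\C_S=\mathcal U_0\cup\{\gamma\oplus4321:\gamma\in\mathcal A,\ |\gamma|\in S\}\cup\{\gamma\oplus4231:\gamma\in\mathcal A,\ |\gamma|\notin S\}.
\]
The four extreme entries have the same positions and values in $\gamma\oplus4321$ as in $\gamma\oplus4231$. So the profile series of $\C_S$ and of its inverse do not depend on $S$. Since $\C_\emptyset$ is definable, Lemma~\ref{lem:thin} shows that both are $\mathbb N$-rational.

Let $C(z)$ count $\C_S$, and let $E_S(z)$ count its members whose last sum component is decreasing. A member of $\C_S\oplus\Av(12)$ either consists of a member of $\C_S$ followed by a decreasing last component, or is a member of $\C_S$ not counted by $E_S$. Its generating function is therefore
\[
F_S=\frac{C}{1-z}-E_S=F_\emptyset-\sum_{\gamma\in\mathcal A,\ |\gamma|\in S}z^{|\gamma|+4}.
\]
By Theorem~\ref{thm:grid}(i), $F_\emptyset$ is rational. Let $S$ be the set of powers of two. The last sum is then not a polynomial and has arbitrarily long gaps, so it is not D-finite.
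\end{proof}

This example also shows that definability cannot be dropped from Theorem~\ref{thm:grid}(i).

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Unbounded tree-width}
Theorem~\ref{thm:grid} does not cover every finitely based class with a context-free specification. The class in Proposition~\ref{prop:counter} is infinitely based, and we do not know whether a finitely based example exists. Lemma~\ref{lem:core} holds for any root, so it may help with other classes of unbounded tree-width. We have not treated matrices with cycles.

\paragraph{Specifications}
The subtraction in~\eqref{eq:plus} is the reason that Theorem~\ref{thm:juxt}(i) and (ii) give generating functions rather than specifications. We do not know whether it can always be avoided. The regular specifications in (i) cannot be replaced by rational generating functions alone: the two cells of $\Av(213,231)\mid\Av(132,312)$ are rational, but the juxtaposition is not~\cite{CombEx}.

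\end{document}
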